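\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{branchrule}{Branching rule}
\renewcommand{\subparagraph}[1]{\par\smallskip\noindent\textbf{#1}}
\newcommand{\af}{\operatorname{af}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pat}[1]{R\langle #1\rangle}

\title{Anchor-or-undo: FPT algorithms for\\ rSPR and TBR consensus trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horizontal transfer makes the phylogenetic tree of a gene differ from that of the species carrying it. The rSPR and TBR distances measure this difference, and a long line of FPT algorithms computes them by means of maximum agreement forests. In applications, however, the species tree is unknown and must be inferred from many gene trees. We give FPT algorithms for this inference problem. They accept any number of binary trees on a common set of taxa, and the parameter $k$ is only the number of rearrangements \emph{per gene}. A tree within distance $k$ of every input can be found in time $O^*(k^{O(k)})$. If some tree has average distance at most $k$ from the inputs, then the average distance can be minimised to within a factor $1+\varepsilon$ in time $O^*(2^{O(k/\varepsilon)})$, whereas minimising it exactly is W[1]-hard. Both algorithms rest on a locality theorem for agreement forests: each rearrangement in a solution either lies close to a rearrangement visible in the input, or can be undone at no cost.
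\end{abstract}

\section{Introduction}

The history of a set $X$ of $n$ species, or \emph{taxa}, is usually drawn as a binary tree with leaf set $X$. Individual genes need not follow this tree. When a gene is transferred horizontally, its tree changes by a \emph{rooted subtree prune and regraft} (rSPR) move. The rSPR distance is the least number of such moves between two rooted trees, and the \emph{tree bisection and reconnection} (TBR) distance is an analogue for unrooted trees. Both are characterised by maximum agreement forests (MAFs), and both are NP-hard to compute \cite{HJWZ,AS,BS}.

Much work has gone into deciding whether two given trees are at distance at most $k$. The classical branching algorithms take time $O^*(2.42^k)$ for rooted trees \cite{WBZ} and $O^*(3^k)$ for unrooted trees \cite{CFS}. Mestel, Chaplick, Kelk and Meuwese \cite{MCKM} obtained $O^*(2.3391^k)$ and $O^*(2.846^k)$ by decomposing instances into independent parts. Shi et al.\ \cite{Shi26} recently lowered the rooted base to any constant above the golden ratio.

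A main use of these algorithms is as a subroutine. Whidden, Zeh and Beiko \cite{WZB} proposed to estimate the species tree by the \emph{SPR supertree}, which minimises the total distance to a collection of gene trees, and they search for it by hill climbing. When all trees have the same taxa, such a tree is called a \emph{median}. A tree minimising the maximum distance is a \emph{centre}. For these two problems we know of no earlier algorithmic guarantees beyond the generic ones. The best input tree is a 2-approximation, and if the average or maximum distance is at most $k$, then one can try all $n^{O(k)}$ trees near an input tree.

The known multi-tree versions of MAF \cite{Shi18,KMI} answer a different question. They seek one forest common to all inputs, whose size reflects the transfers of all genes together, and they produce no species tree. The closest earlier work is by Chauve et al.\ \cite{Chauve}, who gave FPT consensus algorithms for the case in which only single leaves are misplaced.

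\subparagraph{Our Contribution.} We prove the following for both rSPR and TBR, and for any number $t$ of binary trees on the same taxa.
\begin{itemize}
\item A tree within distance $k$ of every input can be found, or shown not to exist, in time $O^*(k^{O(k)})$ (Theorem~\ref{thm:centre}).
\item If a median has \emph{average} distance at most $k$ from the inputs, then a $(1+\varepsilon)$-approximate median can be found in time $O^*(2^{O(k/\varepsilon)})$ (Theorem~\ref{thm:median}). Finding an exact median is FPT in the total distance (Corollary~\ref{cor:exact}).
\item The $\varepsilon$ cannot be removed: the exact median problem is W[1]-hard even when parameterised by the largest distance between two inputs (Theorem~\ref{thm:hard}).
\item If transfers affect each edge of the species tree independently, with a sufficiently small constant probability, then $O(\log n)$ genes suffice to make the species tree the unique median with high probability (Corollary~\ref{cor:random}).
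\end{itemize}
Thus, for fixed $\varepsilon$, inferring a near-optimal species tree takes single-exponential time in the number of transfers per gene, just as comparing one gene with a known species tree does.

The main tool is a locality theorem (Theorem~\ref{thm:local}). We describe every tree by the places where it differs from a reference tree $R$. A tree at distance $k$ from $R$ receives a \emph{halo} of $O(k)$ vertices of $R$. Suppose that some connected parts of the halo of a solution avoid the halo of an input $T$. We show that these parts can be \emph{undone} without increasing the distance to $T$, and that the resulting tree does not depend on $T$. Every other part is \emph{anchored} at one of $O(k)$ known vertices, and can be guessed.

The assumption of a common taxon set cannot simply be dropped. If the gene trees are rooted triplets, then each is at distance 0 or 1 from the corresponding restriction of any supertree, yet the total distance has no constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$ \cite{BGJ}. Our constants are large, and we make no claim of practical efficiency.

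Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:existing} recalls the algorithms we use. Section~\ref{sec:local} proves the locality theorem. Sections~\ref{sec:centre} and~\ref{sec:median} treat centres and medians, and Section~\ref{sec:future} lists open problems.

\section{Preliminaries}\label{sec:prelim}

The set $X$ has $n\ge3$ taxa, one of which is called $\rho$. The notation $O^*$ hides a fixed polynomial in the input size.

\subparagraph{Unrooted and rooted trees.} An unrooted \emph{phylogenetic tree} has leaf set $X$, and all its other (\emph{internal}) vertices have degree 3. A rooted phylogenetic tree is such a tree with all edges directed away from $\rho$, so $\rho$ is the customary extra taxon above the root. An edge at a taxon is \emph{pendant}. We treat both settings at once. In the rooted setting all graphs are directed and all isomorphisms respect directions, while paths, cycles and connectivity refer to the underlying undirected graph.

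\subparagraph{Labelled graphs.} For a set $\mathcal L$ of labels, an \emph{$\mathcal L$-graph} is a multigraph of maximum degree at most 3 in which the elements of $\mathcal L$ label distinct vertices of degree at most 1. In the rooted setting, indegrees are at most 1, outdegrees are at most 2, and each label is declared to be a source (no incoming edge) or a sink (no outgoing edge). The only source in $X$ is $\rho$. We do not distinguish a graph from its subdivisions. The \emph{cycle rank} $\beta(N)$ is the least number of edges whose deletion turns $N$ into a forest.

To \emph{tidy} a labelled forest, repeatedly delete unlabelled vertices of degree at most 1 and suppress vertices of degree 2 (in the rooted setting, only those of indegree 1). Two labelled trees are \emph{homeomorphic} if they tidy to the same tree. A tidy forest on $m$ labels has at most $2m$ vertices, so there are $(m+2)^{O(m)}$ such forests.

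\subparagraph{Agreement forests.} An \emph{agreement forest} for $\mathcal L$-graphs $M$ and $N$ is a partition of $\mathcal L$ into \emph{blocks}. Each block $B$ comes with homeomorphic subtrees of $M$ and $N$ whose leaf set is $B$ (a single vertex if $|B|=1$). In each graph, the subtrees of different blocks must be vertex-disjoint. We write $\af(M,N)$ for the least possible number of blocks, and call a forest attaining it a MAF. Deleting an unlabelled vertex of degree at most 1 changes neither $\af$ nor $\beta$.

For phylogenetic trees, $d(S,T)=\af(S,T)-1$ is the TBR distance in the unrooted setting \cite{AS} and the rSPR distance in the rooted setting \cite{BS}. In particular, $d$ is a metric.

\begin{observation}\label{obs:cut}
An agreement forest can be refined, by shrinking its subtrees and adding at most one block, so that it avoids any given edge of $M$ or $N$.
\end{observation}
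\begin{proof}
If a block uses the edge, then the edge lies on the path representing some edge of the block's tidied tree. Delete it, delete an edge of the corresponding path in the other graph, and prune unlabelled leaves.
\end{proof}

\begin{observation}\label{obs:complete}
From an $X$-graph $N$ one can compute in polynomial time a phylogenetic tree $S'$, called a \emph{completion} of $N$, such that $\af(S',T)\le\af(N,T)+\beta(N)$ for every $T$.
\end{observation}
\begin{proof}
Delete $\beta(N)$ edges to obtain a forest. By Observation~\ref{obs:cut} this increases $\af$ by at most $\beta(N)$. Tidy the forest and attach its trees one by one to the tree containing $\rho$, subdividing edges where needed. In the rooted setting, attach them by their roots. Adding edges cannot increase $\af$.
\end{proof}

\section{Existing algorithms}\label{sec:existing}

\subsection{Comparing two trees}

We use two known results, each valid in both settings.
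\begin{enumerate}
\item[(E1)] Whether $d(S,T)\le k$ can be decided in time $O^*(3^k)$ \cite{WBZ,CFS}. The faster algorithms of \cite{MCKM,Shi26} can be substituted.
\item[(E2)] An agreement forest for $S$ and $T$ with $\tilde d(S,T)+1$ blocks, where $\tilde d(S,T)\le3d(S,T)$, can be computed in polynomial time \cite{WZ,WBZ,CFS}.
\end{enumerate}

\subsection{Branching on a distant input}

Gramm, Niedermeier and Rossmanith \cite{GNR} find a string within Hamming distance $k$ of all inputs as follows. They start from one input. Whenever another input is too far from the current candidate, it supplies a short list of changes, one of which leads towards a solution. Our centre algorithm follows this plan. Centre problems are also known to be FPT when a move displaces one leaf of a tree \cite{Chauve} or one symbol of a permutation \cite{Bai}.

Moving whole subtrees raises two new difficulties. First, a MAF for a solution $S$ and an input $T$ has no evident relation to the MAFs that $S$ and $T$ have with the candidate. Second, the moves depend on each other, and performing only some of them may disconnect the tree or create cycles. The next section deals with both.

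\section{Anchor-or-undo}\label{sec:local}

Fix a phylogenetic tree $R$, the \emph{reference tree}. Terms such as child and top refer to $R$ hanging from $\rho$, also in the unrooted setting. The components of a vertex set are those of the subgraph it induces in $R$.

We will use one counting fact repeatedly. Given a set of seed vertices, at most $8^s$ vertex sets of size at most $s$ contain the seeds and have a seed in every component. Indeed, a graph search from the seeds recovers such a set from one bit for each of the at most $3s$ edges it examines.

\subsection{Patches and halos}

Let $Z$ be a set of internal vertices of $R$. Its \emph{ports} are the edges with exactly one end, the \emph{inner} end, in $Z$. We denote the set of ports by $\partial Z$. A \emph{patch} on $Z$ is a $\partial Z$-graph $P$ that is a forest. In the rooted setting, the ports entering $Z$ are sources and the others are sinks.

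The $X$-graph $\pat P$ is formed from $R-Z$ and $P$ as follows: for each port $e$, join its outer end to the vertex of $P$ labelled $e$, and erase that label. The new edge is again called $e$. Thus every edge of $R$ with an end outside $Z$ is \emph{shared} by $R$ and $\pat P$. Note that $\pat P$ may be disconnected or have cycles.

A phylogenetic tree $S$ is \emph{supported on} $Z$ if it is obtained by tidying a tree of the form $\pat P$, with $P$ a patch on $Z$. We then identify $S$ with $\pat P$. If $Z\subseteq Z'$, the same graph is given by a patch on $Z'$, obtained by \emph{enlarging} $P$ with the vertices of $Z'\setminus Z$.

An internal vertex $v$ is \emph{dense for} $Z$ if it is the top vertex of a connected set $D$ of internal vertices, a \emph{witness}, with $|D|\le38\,|D\cap Z|$. Every vertex of $Z$ is dense. The \emph{halo} $Z^*$ consists of the dense vertices and their internal neighbours. It is computable in polynomial time, by maximising $38|D\cap Z|-|D|$ for each top vertex from the leaves upwards. Put $\kappa=1520$.

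\begin{lemma}\label{lem:support}
From an agreement forest for $R$ and $S$ with $k+1$ blocks, one can compute in polynomial time a set $Z$ on which $S$ is supported, with $|Z|\le10k$ and $|Z^*|\le\kappa k$.
\end{lemma}
\begin{proof}
Call an internal vertex \emph{matched} if it has degree 3 in the subtree of some block. A block $B$ has at least $|B|-2$ such vertices in each tree, so at most $2k$ of the $n-2$ internal vertices of each tree are unmatched. The homeomorphisms identify the matched vertices of $R$ with those of $S$. The matched vertices divide the subtrees into paths, which correspond in pairs. Call a pair \emph{tight} if both paths are single edges. Every other pair has an unmatched interior vertex, so there are at most $4k$ other pairs.

Let $Z$ consist of the unmatched vertices of $R$ and the internal ends of the non-tight pairs. Then $|Z|\le10k$. All three edges at an internal vertex outside $Z$ are tight. Hence the vertices outside $Z$ induce the same forest in $R$ and in $S$, with the same numbers and directions of edges to the rest of the tree. The rest of $S$ is the required patch.

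To bound the halo, repeatedly choose a highest dense vertex not yet covered, and cover it with a witness. These witnesses are disjoint: if a new witness met an earlier one, its top would lie on a path inside the earlier one. So there are at most $38|Z|$ dense vertices, and $|Z^*|\le4\cdot38|Z|\le\kappa k$.
\end{proof}

\subsection{Opening shared edges}

To \emph{open} a shared edge of $M$ and $N$, cut it at its midpoint in both graphs and give the two loose ends new labels, in the same way in both. We write $M^E$ and $N^E$ for the result of opening a set $E$ of edges. Marker labels of this kind are familiar from cluster reduction \cite{LS} and from \cite{MCKM,Shi26}.

\begin{lemma}\label{lem:close}
If $M$ or $N$ is a forest, then $\af(M^E,N^E)\ge\af(M,N)+|E|$.
\end{lemma}
\begin{proof}
By induction it suffices to open one edge. Its two labels lie in different components of the opened forest, and so in different blocks of a MAF. In each graph, glue the subtrees of these two blocks at the two labels, erase the labels, and prune. This gives homeomorphic subtrees of $M$ and $N$ (or nothing, if both blocks were singletons), disjoint from all other subtrees. The number of blocks drops by at least one.
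\end{proof}

Call $E$ \emph{free} if equality holds. By the lemma, every subset of a free set is free. We now show that edges away from the halos are free. The two exchange arguments are versions of the subtree and chain reductions of \cite{AS,BS}.

\begin{lemma}\label{lem:free}
Let $S$ and $T$ be supported on $Z$ and $Y$ respectively. The edges of $R$ that are pendant, or have no end dense for $Z$ or for $Y$, form a free set for $S$ and $T$.
\end{lemma}
\begin{proof}
Put $W=Z\cup Y$. Let $\mathcal E$ be the set of edges of $R$ that are pendant or have no end in $W$. These are shared by $S$ and $T$. Let $E\subseteq\mathcal E$ be a maximal free set, and call the edges of $\mathcal E\setminus E$ \emph{stuck}. We work in $S^E$ and $T^E$, for which no stuck edge is free.

Opening a pendant edge merely renames a label and adds the same two-leaf component to both graphs. So no pendant edge is stuck.

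\smallskip\noindent\emph{Claim 1: no vertex $v$ is incident with one stuck edge and two opened edges.} Let $e$ be the stuck edge and let $a,b$ be the labels adjacent to $v$. Some MAF has $a$ and $b$ in one block. Indeed, if they are in different blocks, then one is a singleton because only one block can use $v$, and it can be added to the block of the other. If the common block is $\{a,b\}$, then $e$ is unused. On opening $e$ we add one new label to this block and make the other a singleton. If the block is larger, then opening $e$ cuts its two subtrees at corresponding points. In both cases $e$ is free, a contradiction.

\smallskip\noindent\emph{Claim 2: there is no path $v_1\dots v_9$ of stuck edges with an opened edge at every $v_i$.} Let $c_i$ be a label adjacent to $v_i$, put $C=\{c_1,\dots,c_9\}$, and take a MAF. Suppose a block contains $c_h,c_i,c_j$ with $h<i<j$. In both its subtrees, $v_i$ is the vertex where the paths between these labels meet, and $v_iv_{i+1}$ begins the branch towards $c_j$. Opening this edge cuts the subtrees at corresponding points, so it is free, a contradiction.

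Hence at least five blocks meet $C$. Only two edges join the path and its labels to the rest of $S^E$, so at least three blocks are contained in $C$. Delete $C$ from all blocks and prune the subtrees. Then refine the forest to avoid $v_1v_2$ in both graphs, which adds at most two blocks. A remaining subtree that met the path would have to contain all of it, so none does. We can therefore add $C$ as a block. The result is a MAF of the kind just excluded.

\smallskip
Now let $v$ be the lower end of a stuck edge. Let $D_0$ consist of the vertices reachable from $v$ by descending along stuck edges, and let $b$ be the number of their children that lie in $W$. Each edge from a vertex of $D_0$ to a child is stuck, is opened, or leads to $W$. By Claim 1, every leaf of $D_0$ has a child in $W$. So $b\ge1$, and $D_0$ has at most $b$ leaves.

Call a vertex of $D_0$ \emph{special} if it has a child in $W$ or two children in $D_0$. There are at most $2b-1$ special vertices. The others each have an opened edge, and they form paths, each directly above its own special vertex. By Claim 2 each such path has at most eight vertices. Thus $|D_0|\le9(2b-1)$. Adding the $b$ children in $W$ gives a connected set $D$ with top $v$ and
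\[
|D|\le19\,|D\cap W|\le38\max\{|D\cap Z|,|D\cap Y|\}.
\]
So $v$ is dense for $Z$ or for $Y$. All edges in the statement therefore belong to $E$.
\end{proof}

\subsection{Undoing part of a patch}

Let $S$ be supported on $Z$, and enlarge its patch to a patch $P$ on $Z^*$. Let $A$ be a union of components of $Z^*$, and put $U=Z^*\setminus A$. Then $\partial Z^*$ is the disjoint union of $\partial A$ and $\partial U$. Erasing the labels in $\partial U$ turns $P$ into a patch $P_A$ on $A$. The graph $\pat{P_A}$ is $S$ with its rearrangements at $U$ \emph{undone}. It can be constructed without knowing where $U$ lies. It may have cycles, but the next theorem shows that undoing saves enough blocks to pay for breaking them.

\begin{theorem}[Locality]\label{thm:local}
In this situation let $T$ be supported on $Y$, and put $N=\pat{P_A}$ and $z=|U\cap Y^*|$. Then:
\begin{enumerate}
\item[(i)] $\af(N,T)+\beta(N)\le\af(S,T)+8z$. Hence every completion $S'$ of $N$ satisfies $d(S',T)\le d(S,T)+8z$.
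\item[(ii)] If $A=\emptyset$, then $d(S,R)+d(R,T)\le d(S,T)+8z$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $c$ be the number of components of $U$. The graph $N$ arises from $S$ by adding a fresh copy of $R[U]$ and moving the inner end of every edge of $\partial U$ from $P$ back to this copy.

\smallskip\noindent\emph{Separating $U$ from the rest.} Put $U_0=U\setminus Y^*$. Let $E_0$ be the set of ports of $U$ with inner end in $U_0$, and let $E_1=\partial U\setminus E_0$. Let $F$ be the set of edges of $R$ between $U_0$ and $U\cap Y^*$. Then $|E_1|+|F|\le3z$, and $U_0$ has at most $c+2z$ components.

A non-pendant edge of $E_0$ has one end outside $Z^*$ and the other outside $Y^*$. A halo contains the internal neighbours of all dense vertices, so neither end is dense for $Z$ or $Y$. By Lemma~\ref{lem:free}, $E_0$ is free for $S$ and $T$. Take a MAF for $S^{E_0}$ and $T^{E_0}$, and refine it to avoid $E_1$ in the first graph and $F$ in the second. The resulting forest has at most $\af(S,T)+|E_0|+3z$ blocks.

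Call the labels on the inner halves of opened ports \emph{inner labels}. Since $U_0$ is disjoint from $Y$, the forest $R[U_0]$ with its inner labels is a union of components of $T^{E_0}-F$. So every block consists entirely of inner labels or contains none. Let $q$ be the number of blocks of the first kind, the \emph{inner blocks}.

\smallskip\noindent\emph{The exchange.} In $S^{E_0}$, the subtrees of the other blocks avoid $E_1$ and the inner halves of $E_0$. They are therefore subtrees of $N^{E_0}$ that avoid the copy of $R[U]$. In $T^{E_0}$ they avoid $U_0$. Keep these blocks, and replace the inner blocks by one block for each component of $U_0$ that carries a label. Each new block has identical subtrees in $N^{E_0}$ and $T^{E_0}$, so we obtain an agreement forest for this pair. Lemma~\ref{lem:close} gives
\begin{equation}\label{eq:exchange}
\af(N,T)\le\af(S,T)-(q-c)+5z.
\end{equation}

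\smallskip\noindent\emph{Proof of (i).} Consider the pairs $(K,C)$, where $K$ is a component of $U$ and $C$ is a component of $S-\partial U$ that contains the inner end (in $S$) of some port of $K$. Let $j$ be their number. Every port of $U$ determines one pair, and all labels of an inner block determine the same pair. Hence $q\ge j-|E_1|\ge j-3z$.

The tree $S$ has one more vertex than edges, so $N$ has $c+1$ more vertices than edges. For each pair $(K,C)$, add to $N$ an edge between $K$ and $C$, ignoring degree constraints. The resulting graph is connected, because each moved port can now be bypassed through the appropriate $K$. Its cycle rank is thus $j-c$. Therefore
\[
\beta(N)\le j-c\le q-c+3z,
\]
and adding \eqref{eq:exchange} proves the inequality. The statement on completions follows from Observation~\ref{obs:complete}.

\smallskip\noindent\emph{Proof of (ii).} Now $N$ is $R$ together with an unlabelled forest, so $\af(N,T)=\af(R,T)$. Open all of $\partial U$ in $S$ and in $R$. The parts outside the patch and outside $U$ are identical, and have $|\partial U|+1-c$ components. Take one block for each of these components, the $q$ inner blocks, and a singleton for each inner label of $E_1$. This is an agreement forest for the opened pair, since the subtrees of the inner blocks in $T^{E_0}$ lie in the labelled forest $R[U_0]$. Lemma~\ref{lem:close} gives $d(S,R)\le q-c+3z$. Add \eqref{eq:exchange}.
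\end{proof}

\section{Centre trees}\label{sec:centre}

We are given phylogenetic trees $T_1,\dots,T_t$ and an integer $k$, and seek a tree $S$ with $d(S,T_i)\le k$ for all $i$. We assume $k\ge2$, as smaller values are handled by enumeration.

\subparagraph{High-level intuition.} Take $R=T_1$. A solution is then given by a patch with $O(k)$ labels. There are only $k^{O(k)}$ possible shapes for this patch, but $n^{O(k)}$ ways to position it. We guess the shape once, and position the components of the halo one at a time, leaving the remaining ones undone. If the current tree is too far from $T_i$, then by locality some remaining component meets the halo of $T_i$.

Formally, the algorithm holds a tidy forest $Q$ with labels $1,\dots,m$, a set $A$ of internal vertices of $R$, and an injective numbering $\partial A\to\{1,\dots,m\}$. In the rooted setting the numbering must respect sources and sinks. Renaming the used numbers as ports and erasing the other labels gives a patch $Q_A$ on $A$. Each $T_i$ is supported on a set $Y_i$.

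\begin{branchrule}[ANCHOR]\label{rule:anchor}
Suppose that the computed completion of $\pat{Q_A}$ is at distance more than $k$ from $T_i$. Branch over all connected sets $K$ of internal vertices that meet $Y_i^*$, are disjoint from and not adjacent to $A$, and satisfy $|A\cup K|\le\kappa k$. Branch also over all ways of giving unused numbers to the ports of $K$. Add $K$ to $A$.
\end{branchrule}

\medskip\noindent\textsc{Algorithm Centre.}
\begin{enumerate}
\item Put $R=T_1$. If $\tilde d(R,T_i)>6k$ for some $i$, report failure. Otherwise compute the sets $Y_i$ using (E2) and Lemma~\ref{lem:support}, so that $|Y_i^*|\le6\kappa k$.
\item Branch over all tidy forests $Q$ with $m\le3\kappa k$ labels, and put $A=\emptyset$.
\item Compute a completion $S'$ of $\pat{Q_A}$. Test with (E1) whether $d(S',T_i)\le k$ for all $i$, and if so return $S'$.
\item Otherwise apply Branching rule~\ref{rule:anchor} to one violated input, and go to step 3.
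\end{enumerate}
If no branch returns a tree, the algorithm reports failure.

\begin{lemma}\label{lem:safe}
If a solution exists, then \textsc{Algorithm Centre} returns one.
\end{lemma}
\begin{proof}
Let $S$ be a solution. Then $d(R,T_i)\le2k$, so step 1 does not fail. By Lemma~\ref{lem:support}, $S$ is supported on a set $Z$ with $|Z^*|\le\kappa k$. Let $P$ be its enlarged patch on $Z^*$, and fix a numbering of $\partial Z^*$. In step 2, follow the branch in which $Q$ is the tidied, numbered version of $P$.

We maintain that $A$ is a union of components of $Z^*$ and that its ports have their fixed numbers. Then $\pat{Q_A}$ and $\pat{P_A}$ differ only by tidying inside the patch, which changes neither $\af$ nor $\beta$. If $d(S',T_i)>k\ge d(S,T_i)$, then Theorem~\ref{thm:local}(i) shows that some component $K$ of $Z^*\setminus A$ meets $Y_i^*$. The rule has a branch that adds $K$ with the right numbers. As $A$ cannot grow beyond $Z^*$, step 3 eventually succeeds.
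\end{proof}

\begin{theorem}\label{thm:centre}
For rSPR and for TBR, \textsc{Algorithm Centre} finds a tree within distance $k$ of all input trees, or correctly reports that there is none, in time $k^{O(k)}\,t\,n^{O(1)}$.
\end{theorem}
\begin{proof}
Correctness follows from the test in step 3 and Lemma~\ref{lem:safe}. Step 2 has $k^{O(k)}$ branches. The rule has at most $6\kappa k\cdot8^s\cdot m^{3s}=k^{O(s)}$ branches with $|K|=s$. Along any branch the sizes $s$ are positive and sum to at most $\kappa k$, and there are at most $2^{\kappa k}$ such sequences of sizes. So the search tree has $k^{O(k)}$ nodes, each costing $3^k\,t\,n^{O(1)}$.
\end{proof}

\section{Median trees}\label{sec:median}

The inputs now have positive rational weights $w_i$ summing to 1. Put $\cost(S)=\sum_iw_i\,d(S,T_i)$. A \emph{median} is a phylogenetic tree of least cost, and $\OPT$ denotes this cost. With equal weights, $\OPT$ is the average number of moves per gene. The \emph{diameter} is $\delta=\max_{i,j}d(T_i,T_j)$.

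\subsection{A single-exponential approximation scheme}

\subparagraph{High-level intuition.} Few vertices of $R$ lie in the halos of many inputs. By locality, the components of a median's halo that avoid these vertices can be undone at little cost. This leaves single-exponentially many positions for the patch, but still $k^{O(k)}$ shapes. To reduce that number, we chop the solution into small groups and keep only the connections between parts of $R$ that are often close together in the inputs.

\smallskip
First merge identical inputs. If one has weight at least $1/2$, then it is a median by the triangle inequality. So assume that none does, in which case $\OPT>1/2$. Let $R$ be an input tree minimising $\sum_iw_i\,\tilde d(R,T_i)$, and let $\Delta$ be this sum rounded up. Since $\sum_{i,j}w_iw_j\,d(T_i,T_j)\le2\,\OPT$, we have
\[
\OPT\le\cost(R)\le\Delta\le6\,\OPT+1\le8\,\OPT.
\]
Compute supports $Y_i$ using (E2) and Lemma~\ref{lem:support}, so that $\sum_iw_i|Y_i^*|\le\kappa\Delta$. Put $a=2\kappa\Delta$. Let $L\ge2$ be an integer, to be chosen later. All implied constants below are absolute.

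A vertex is \emph{heavy} if the inputs whose halos contain it have total weight at least $1/L$. There are at most $\kappa\Delta L$ heavy vertices. A set $A$ of internal vertices is \emph{admissible} if $|A|\le a$ and every component of $A$ contains a heavy vertex. An $h$-element set has at most $(e(h+a)/a)^a$ subsets of size at most $a$. Choosing heavy seeds and growing them therefore lists all admissible sets, and there are $L^{O(\Delta)}$ of them.

\begin{lemma}\label{lem:admissible}
There are an admissible set $A$ and a patch $Q$ on $A$ such that $N=\pat Q$ is a forest and $\sum_iw_i\af(N,T_i)\le\OPT+1+8a/L$.
\end{lemma}
\begin{proof}
A median $S$ satisfies $d(R,S)\le\cost(R)+\cost(S)\le2\Delta$. So it is supported on a set $Z$ with $|Z^*|\le a$. Let $A$ be the union of the components of $Z^*$ that contain a heavy vertex. Then $U=Z^*\setminus A$ satisfies $\sum_iw_i|U\cap Y_i^*|\le a/L$. Every cycle of $\pat{P_A}$ contains an edge of the patch, so deleting $\beta(\pat{P_A})$ suitable patch edges leaves a forest $N$. Now apply Observation~\ref{obs:cut} and Theorem~\ref{thm:local}(i) to each $T_i$, and average.
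\end{proof}

For the second step we need a standard way of chopping a tree.

\begin{lemma}\label{lem:chop}
Given $s$ disjoint subtrees of a forest of maximum degree at most 3, one can delete at most $s/L$ edges, in polynomial time, so that every remaining component meets at most $2L$ of the subtrees.
\end{lemma}
\begin{proof}
Root each tree of the forest at a vertex of degree at most 1, and mark the top of each given subtree. Repeatedly cut off the descendants of a lowest vertex that has at least $L$ marks at or below it, together with that vertex. Each part cut off has between $L$ and $2L-1$ marks, and each leftover part has fewer than $L$. A part meets at most one subtree whose top it does not contain.
\end{proof}

Fix an admissible set $A$. Let $A^+$ be its closure under lowest common ancestors, so $|A^+|\le2a$. Call the components of $R-A^+$ \emph{pieces}. Their number $m$ is at most $4a+1$. Each piece is incident with at most two ports of $A^+$, one above and one below, since two ports below would put a lowest common ancestor inside the piece. For every patch $Q$ on $A$, each piece is also a subtree of $\pat Q$, joined to the rest by its ports.

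For each $i$, refine the forest given by (E2) for $R$ and $T_i$ so that it avoids the ports of all pieces in $R$. It then has $s_i\le\tilde d(R,T_i)+1+2m$ blocks, each lying within one piece, and $\sum_iw_is_i=O(\Delta)$. Apply Lemma~\ref{lem:chop} to the subtrees of these blocks in $T_i$. This cuts $T_i$ into at most $1+s_i/L$ \emph{parts}, each containing taxa of at most $2L$ pieces.

Let $\Gamma_i$ be the set of pairs of pieces that have taxa in a common part of $T_i$. Then $\sum_iw_i|\Gamma_i|=O(\Delta L^2)$. Define a graph $\Gamma$ on the pieces, in which a pair is an edge if the indices $i$ with this pair in $\Gamma_i$ have total weight at least $L^{-3}$. It has $O(\Delta L^5)$ edges.

\begin{branchrule}[ASSEMBLE]\label{rule:assemble}
Branch over all partitions of the pieces into \emph{cells}, each connected in $\Gamma$ and of size at most $2L$. For each cell, branch over all tidy forests labelled by the ports of its pieces, and join the pieces to this forest along their ports. Discard the resulting $X$-graph if it has a cycle. Otherwise call it an \emph{assembly}.
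\end{branchrule}

\begin{lemma}\label{lem:assemble}
Branching rule~\ref{rule:assemble} has $L^{O(\Delta)}$ branches. If $Q$ is a patch on $A$ and $N=\pat Q$ is a forest, then some assembly $N'$ satisfies
\[
\sum_iw_i\af(N',T_i)\le\sum_iw_i\af(N,T_i)+O(\Delta/L).
\]
\end{lemma}
\begin{proof}
A partition into connected cells is specified by spanning trees of the cells, that is, by at most $4a$ edges of $\Gamma$. This gives $L^{O(\Delta)}$ partitions. A cell with $j\le2L$ pieces has at most $2j$ ports, and hence $L^{O(j)}$ possible forests. The first claim follows.

Contract each piece in $N$ to a vertex, and apply Lemma~\ref{lem:chop} to these vertices. This deletes at most $m/L$ edges of $N$ and divides the pieces into \emph{groups} of size at most $2L$. Let the cells be the components of the subgraphs of $\Gamma$ induced by the groups. For each cell, take a separate copy of $N$, erase the taxa outside the cell, and tidy the forest that lies outside the pieces of the cell, treating their ports as its labels. The union $N'$ of these copies is an assembly. An agreement forest for $N$ and $T_i$ in which each block lies within one cell is also an agreement forest for $N'$ and $T_i$.

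Take a MAF for $N$ and $T_i$, and refine it to avoid the edges deleted when chopping $N$ and $T_i$. This adds at most $(m+s_i)/L$ blocks. Each block now lies within one group and one part. Call a group \emph{spoiled for $i$} if two of its pieces form a pair of $\Gamma_i$ that is not an edge of $\Gamma$. In an unspoiled group, any two pieces met by one block are adjacent in $\Gamma$, so the block lies within a cell. For each spoiled group, refine further to avoid the at most $4L$ ports of its pieces in $N$. Its blocks then lie within single pieces.

Fewer than $mL$ pairs of pieces lie inside groups, and each spoils its group for a set of inputs of weight less than $L^{-3}$. So the last refinement adds, on average, at most $4L\cdot mL\cdot L^{-3}=4m/L$ blocks. The total average increase is $O(\Delta/L)$.
\end{proof}

\medskip\noindent\textsc{Algorithm Median.}
\begin{enumerate}
\item If some input has weight at least $1/2$, return it. Otherwise compute $R$, $\Delta$ and the halos $Y_i^*$.
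\item For each admissible set, apply Branching rule~\ref{rule:assemble}. Take a completion of each assembly as a candidate.
\item Put $I=\{i:\tilde d(R,T_i)\le L\Delta\}$. Using (E1), return a candidate $S'$ minimising $\sum_{i\in I}w_i\,d(S',T_i)$.
\end{enumerate}

\begin{theorem}\label{thm:median}
Let $0<\varepsilon\le1/2$, and suppose that $\OPT\le k$, where $k\ge1$. For rSPR and for TBR, \textsc{Algorithm Median} with a suitable $L=O(1/\varepsilon)$ returns a tree of cost at most $(1+\varepsilon)\OPT$ in time
\[
O^*\bigl((1/\varepsilon)^{O(k)}\,2^{O(\min\{k/\varepsilon,\ \delta\})}\bigr),
\]
and in particular in time $O^*(2^{O(k/\varepsilon)})$.
\end{theorem}
\begin{proof}
There are $L^{O(\Delta)}$ candidates. By Lemmas~\ref{lem:admissible} and~\ref{lem:assemble} and Observation~\ref{obs:complete}, one of them has cost at most $\OPT+O(\Delta/L)$.

The taxon sets of the pieces form an agreement forest for $R$ and any assembly built from them. So every candidate $S'$ has $d(R,S')\le4a$, and $|d(S',T_i)-d(R,T_i)|\le4a$ for all $i$. The inputs outside $I$ have total weight at most $1/L$. Ignoring them in step 3 therefore loses at most $8a/L$. The output has cost $\OPT+O(\Delta/L)$, and $\Delta\le8\,\OPT$, so some $L=O(1/\varepsilon)$ suffices.

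Each distance needed in step 3 is at most $4a+\min\{L\Delta,\delta\}$, which gives the running time by (E1).
\end{proof}

\begin{corollary}\label{cor:exact}
Given $t$ equally weighted trees whose median has total distance $K\ge2$ from them, an exact median can be computed in time $O^*(2^{O(K)}K^{O(K/t)})$.
\end{corollary}
\begin{proof}
Costs are multiples of $1/t$, and $\Delta\le8K/t$ unless step 1 returns a median. So some $L=O(t\Delta)=O(K)$ makes the additive error $O(\Delta/L)$ smaller than $1/t$. There are then $K^{O(K/t)}$ candidates. Finally, $\delta\le K$ by the triangle inequality, so each distance is computed in time $O^*(2^{O(K)})$.
\end{proof}

\subsection{Hardness of exact medians}

The approximation in Theorem~\ref{thm:median} is unavoidable. Note that $\OPT\le\delta$.

\begin{theorem}\label{thm:hard}
For rSPR and for TBR, deciding whether some tree has at most a given total distance from the input trees is W[1]-hard when parameterised by the diameter.
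\end{theorem}
\begin{proof}
We reduce from \textsc{Multicoloured Independent Set}, which is W[1]-hard in the number $r\ge2$ of colours \cite{Cygan}. An instance is a graph with non-empty vertex classes $V_1,\dots,V_r$ and $\mu$ edges, all between different classes. A \emph{selection} $\sigma$ consists of one vertex $v_i$ from each $V_i$, and $e(\sigma)$ is the number of edges it spans. The question is whether $e(\sigma)=0$ for some $\sigma$. Put
\[
h=r+4,\qquad\gamma=4\mu+1,\qquad\eta=(r+2)(20h+1),\qquad\alpha=\eta+1.
\]

\noindent\emph{Construction.} Let $R_0$ be a caterpillar with $\rho$ at one end and another taxon at the other. Along its spine lie \emph{segments} of $4h+3$ taxa each, and between any two consecutive segments lies a \emph{slot}. Each vertex $v$ of the graph has a slot holding a single taxon $v$. The other slots are empty in $R_0$, and each input tree is allotted $r-1$ of them as its own \emph{private} slots. There are $r$ further taxa $x_1,\dots,x_r$. The inputs are of two kinds.
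\begin{itemize}
\item For each $v\in V_i$ there are $\alpha(\gamma-\deg v)$ \emph{vertex trees}. Each is $R_0$ with $x_i$ attached to the pendant edge of $v$, and the other $x_j$ placed in distinct private slots.
\item For each edge $uv$ with $u\in V_i$ and $v\in V_j$ there are $\alpha$ \emph{edge trees}. Each is obtained by deleting $u$ and $v$ from $R_0$, attaching the subtree $((u,v),(x_i,x_j))$ in one private slot, and placing the remaining $r-2$ extra taxa in the other private slots.
\end{itemize}
Any two inputs agree after deleting at most $h$ taxa, so $\delta\le h$. Let $\Phi$ be $r$ times the number of vertex trees plus $r+2$ times the number of edge trees.

\smallskip\noindent\emph{Upper bound.} Let $S_\sigma$ be $R_0$ with each $x_i$ attached to the pendant edge of $v_i$. Its distance from a vertex tree is at most $r$, and at most $r-1$ if that vertex is selected. Its distance from an edge tree is at most $r+2$. If an end $v_i$ of the edge is selected, then the block $\{v_i,x_i\}$ lowers this to $r+1$. Exactly $\sum_i\deg v_i-e(\sigma)$ edges have a selected end, so the total distance of $S_\sigma$ is at most
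\begin{equation}\label{eq:upper}
\Phi-\alpha\bigl(r\gamma-e(\sigma)\bigr).
\end{equation}

\smallskip\noindent\emph{Private slots.} Let $S$ be a median. It is within distance $h$ of some input $T_0$, and so within $2h$ of every input $T$. Hence, in a MAF for $S$ and $T$, every segment $I$ has three taxa in a common block $B_I$.

By Lemma~\ref{lem:support} with reference tree $T_0$, the tree $S$ is supported on at most $10h$ vertices. Call an input $T\ne T_0$ \emph{typical} if the spine vertices of the segments next to its private slots avoid this support. At most $20h+1$ inputs are not typical. If $T$ is typical, then the two segments $I,J$ around each of its private slots form one unbroken chain in $S$.

We claim that no block $B$ of the MAF contains both a taxon $x$ in that slot of $T$ and a taxon $y$ outside it. Say that $B$ \emph{covers} a segment if each spine vertex of the segment lies in at least one of the two subtrees of $B$. A block covering $I$ must be $B_I$, because both subtrees of $B_I$ contain the spine vertex of the middle one of its three taxa.

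If $y\notin I\cup J$, then the path from $x$ to $y$ in $T$ covers $I$ or $J$. If $y\in I$, say, then this path covers $I$ from the slot to $y$, while the path in $S$ covers either the rest of $I$ or all of $J$. So $B$ covers one of the two segments, and by symmetry we may assume $B=B_I$. In $T$, the taxon $x$ lies on the $J$-side of three taxa of $B\cap I$. The same holds in $S$, so in $S$ it lies beyond the far end of $J$. Then $B$ covers $J$, and $B=B_J$. But now $x$ lies on different sides of three taxa of $B\cap J$ in the two trees, a contradiction.

\smallskip\noindent\emph{Lower bound.} By the claim, $d(S,T)\ge r-1$ for every typical $T$. For a vertex tree of $v\in V_i$, equality requires that $S$, restricted to $x_i$ and the taxa of $R_0$, is $R_0$ with $x_i$ attached to the pendant edge of $v$. In that case we say that $S$ \emph{selects} $v$. It selects at most one vertex of each class. The inputs that are not typical contribute at most $\eta$ to $\Phi$. So if $S$ selected no vertex of some class, its total distance would be at least
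\[
\Phi-\eta-\alpha\bigl((r-1)\gamma+3\mu\bigr)>\Phi-\alpha(r\gamma-\mu),
\]
contradicting \eqref{eq:upper}. Hence $S=S_\sigma$ for some $\sigma$.

Consider a typical edge tree, and a block contained in $\{u,v,x_i,x_j\}$. It cannot contain taxa from two different slots of $S_\sigma$, since it would then cover a segment. So the only possible non-singleton blocks are $\{u,x_i\}$, if $u$ is selected, and $\{v,x_j\}$, if $v$ is selected. These two overlap in the edge tree, so at most one occurs. Thus all the estimates leading to \eqref{eq:upper} are exact for typical inputs, and the total distance of $S$ is at least $\Phi-\alpha(r\gamma-e(\sigma))-\eta$.

Since $\alpha>\eta$, the least total distance is at most $\Phi-\alpha r\gamma$ if and only if some selection is independent.
\end{proof}

Taking $\varepsilon=1/(t\delta+1)$ shows also that no approximation scheme runs in time $f(k)\,(nt/\varepsilon)^{O(1)}$ unless $\mathrm{FPT}=\mathrm{W}[1]$.

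\subsection{When the median is the species tree}

Finally, locality gives a reason to compute the median. In this subsection the reference tree $R$ is the true species tree.

\begin{theorem}\label{thm:unique}
Let each $T_i$ be supported on $Y_i$. Suppose that, for every vertex $v$ of $R$, the inputs with $v\in Y_i^*$ have total weight less than $1/(8\kappa)$. Then $R$ is the unique median.
\end{theorem}
\begin{proof}
A tree $S\ne R$ is supported on a non-empty set $Z$ with $|Z^*|\le\kappa\,d(R,S)$. Averaging Theorem~\ref{thm:local}(ii) gives
\[
\cost(S)\ge\cost(R)+d(R,S)-8\sum_iw_i|Z^*\cap Y_i^*|>\cost(R).\qedhere
\]
\end{proof}

Consider the following model. For each gene, every edge of $R$ is marked independently with probability at most $p$. The gene tree is then any tree supported on the set $Y$ of internal ends of marked edges. This lets an adversary perform any simultaneous transfers whose donor and recipient edges are marked, so a gene may undergo linearly many transfers. Other estimators are known to succeed under various models of random transfer \cite{RS,DR}. Here we obtain such a guarantee for the criterion of \cite{WZB} itself.

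\begin{corollary}\label{cor:random}
There are absolute constants $p,c>0$ such that, in this model, $R$ is the unique median of $t$ equally weighted gene trees with probability at least $1-ne^{-ct}$.
\end{corollary}
\begin{proof}
A witness of size $s$ contains at least $s/38$ vertices of $Y$, so at least $s/76$ of its at most $3s$ incident edges are marked. A given vertex is therefore dense with probability at most $\sum_{s\ge1}8^s\,8^s\,p^{s/76}$, which tends to 0 with $p$. Choose $p$ so that every vertex lies in $Y^*$ with probability at most $1/(16\kappa)$. By Hoeffding's inequality and a union bound over the internal vertices, the hypothesis of Theorem~\ref{thm:unique} fails with probability at most $n\exp(-2t/(16\kappa)^2)$.
\end{proof}

\section{Future work}\label{sec:future}

The constant $\kappa$ comes from crude counting, and it would have to fall a long way before these algorithms could be run as stated. The halos may be useful sooner, since they tell a hill-climbing heuristic where a rearrangement can help.

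Several theoretical questions remain. We do not know whether a centre can be found in time $O^*(2^{O(k)})$, or whether the median has a polynomial-time approximation with a constant ratio below 2. Our proofs depend on agreement forests, so they do not cover the unrooted SPR distance. The most useful extension would be to gene trees that are non-binary or have missing taxa. By the triplet example in the introduction, the latter needs some assumption on how well the genes cover the taxa.

\end{document}
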